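\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Yline}{Y_{\mathrm{line}}}

\begin{document}

\title{The G\"ottsche threshold for nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

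\begin{abstract}
The number of $\delta$-nodal hypersurfaces of degree~$d$ in a general
$\delta$-dimensional linear system on~$\PP^n$ is given, for large~$d$, by a
``node polynomial'' in~$d$. For plane curves, S.~Fomin and G.~Mikhalkin proved
this for $d\ge2\delta$, and S.~Kleiman and V.~Shende extended it to
G\"ottsche's range $\delta\le 2d-2$. We show that the corresponding range
in~$\PP^n$ is $\delta\le n(d-2)+2$. The proof covers all $d\ge2$ when $n\le4$,
and all~$n$ when $d\ge200$.

This range is optimal. For $\delta=n(d-2)+3$ we compute the difference between
the node polynomial and the actual count, assuming $n\le3$ or $d\ge200$, and
find that it is never zero. We also show that $\delta$-very ampleness makes the
universal node polynomial enumerative on a smooth projective variety of any
dimension $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The number of plane curves of degree~$d$ with $\delta$ nodes in a general
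linear system of dimension~$\delta$ is known as a \emph{Severi degree}.
P.~Di~Francesco and C.~Itzykson~\cite{DI} predicted that for fixed~$\delta$ it
is eventually a polynomial in~$d$, and L.~G\"ottsche~\cite{Go} conjectured that
the polynomial is correct as soon as $\delta\le2d-2$. Polynomiality was proved
by S.~Fomin and G.~Mikhalkin \cite[Theorem~5.1]{FM}, with the threshold
$d\ge2\delta$. The threshold was lowered to $d\ge\delta$ by F.~Block~\cite{Bl}
and by M.~Kool, V.~Shende and R.~Thomas~\cite{KST}, and then to G\"ottsche's
value by S.~Kleiman and V.~Shende~\cite{KS}. For arbitrary surfaces, see
\cite{KST,Tz} and the recent accounts~\cite{BD,De}.

\smallskip

Node polynomials exist for hypersurfaces of every dimension. The first few were
computed by I.~Vainsencher~\cite{Va} and M.~Kazarian~\cite{Ka}, who also gave a
topological argument for their existence. Algebraic proofs are due to J.~Li and
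Y.-J.~Tzeng~\cite{LT} and to J.~Rennemo~\cite{Re}. These proofs assume a high
order of very ampleness, so on~$\PP^n$ they do not reach beyond $\delta\le d$.
To our knowledge, the true range of validity has not been determined for any
$n\ge3$.

In this paper we show that the node polynomials of~$\PP^n$ count nodal
hypersurfaces for
\[
\delta\le n(d-2)+2
\]
(Theorem~\ref{th:threshold}), and that they fail for the next value
of~$\delta$, by an amount that we compute (Theorem~\ref{th:sharp}). Thus the
range is $\delta\le3d-4$ for surfaces in~$\PP^3$ and $\delta\le4d-6$ for
threefolds in~$\PP^4$. For $n=2$ we recover the theorem of Kleiman and Shende.
In high dimensions we need a lower bound on the degree, which does not depend
on~$n$: we assume $d\ge200$ in the first theorem if $n\ge5$, and in the second
if $n\ge4$.

\smallskip

As in~\cite{KS}, the plan is to isolate the hypersurfaces that can spoil the
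count and to bound their codimension. The tools of~\cite{KS} are special to
curves, so we use a different criterion (Theorem~\ref{th:criterion}). The
tangent space to a family of hypersurfaces cuts out a subscheme of the singular
scheme of a general member. The count can only be spoiled by a family for which
this \emph{base scheme} is infinite or imposes dependent conditions.

The largest family with an infinite base scheme consists of the hypersurfaces
singular along a line. Its codimension is $n(d-2)+3$, which explains the
threshold. The main difficulty lies with isolated singularities. These can be
dependent once their total length reaches $4(d-1)$, and for large~$n$ this is
far inside our range. We therefore have to prove that such families have large
codimension, with no control over the singularities involved. We do it by
differentiating a linear relation along the family and estimating the Hilbert
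function of the resulting thickened scheme.

\smallskip

Section~\ref{sec:node} contains the definitions and the two main statements.
The criterion is proved in Section~\ref{sec:base}.
Section~\ref{sec:nonisolated} deals with non-isolated singularities.
Section~\ref{sec:hilbert} collects the estimates for Hilbert functions, and
Section~\ref{sec:isolated} uses them to prove Theorem~\ref{th:threshold}.
Theorem~\ref{th:sharp} is proved in Section~\ref{sec:correction}. The questions
that remain open are listed in Section~\ref{sec:problems}.

\section{Node polynomials}
\label{sec:node}

\subsection{Preliminaries on nodal hypersurfaces}

We work over~$\CC$. Throughout, $X$ is a smooth irreducible projective variety
of dimension $n\ge2$, $\delta$ is a positive integer, and $L$ is a line bundle
on~$X$ with $h^0(L)>\delta$. For a section~$F$ of~$L$, the scheme $\Sing F$ is
defined by $F$ and its first derivatives. A \emph{node} is a singular point
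with nondegenerate Hessian. We call $F$ \emph{$\delta$-nodal} if it has
$\delta$ nodes and no other singular points. The length of a finite scheme~$Z$
is denoted by~$\ell(Z)$.

\begin{definition}[\emph{Severi degrees}]
Let $N^\delta(X,L)$ be the number of $\delta$-nodal members of a general
$\delta$-dimensional linear subsystem of~$|L|$. We write
$N_n^{d,\delta}=N^\delta(\PP^n,\Ocal(d))$.
\end{definition}

\begin{definition}[\emph{Node polynomials}]
A \emph{double point} of~$X$ is the subscheme defined by the square of the
ideal of a point. Let $W_\delta\subset\operatorname{Hilb}^{(n+1)\delta}(X)$ be
the closure of the set of disjoint unions of $\delta$ double points. It is an
irreducible projective variety of dimension~$n\delta$. Let $\Ecal$ be the
vector bundle on~$W_\delta$ whose fiber at~$Z$ is $H^0(L|_Z)$. Following
\cite{Go,LT,Re}, set
\[
T_\delta(X,L)=\int_{W_\delta}c_{n\delta}(\Ecal).
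\]
By \cite[Theorem~1.1]{Re}, this is a polynomial in the Chern numbers of $(X,L)$
which depends only on $n$ and~$\delta$. In particular,
$N_{n,\delta}(d)=T_\delta(\PP^n,\Ocal(d))$ is a polynomial in~$d$, called the
\emph{node polynomial} of~$\PP^n$.
\end{definition}

The node polynomial agrees with the Severi degree for large~$d$, and this
property determines it. So $N_{2,\delta}$ is the polynomial $N_\delta$
of~\cite{FM}.

\subsection{The threshold}

For $d\ge2$, put
\begin{equation}
\label{eq:D}
D=n(d-2)+2.
\end{equation}

\begin{theorem}
\label{th:threshold}
Let $d\ge2$. If $n\le4$ or $d\ge200$, then
\[
N_n^{d,\delta}=N_{n,\delta}(d)\qquad\text{for all $\delta\le n(d-2)+2$.}
\]
In the remaining cases, the equality holds for all $\delta\le4d-6$.
\end{theorem}

In terms of~$d$, the inequality $\delta\le D$ reads
$d\ge\lceil(\delta-2)/n\rceil+2$. For $n=2$ this is G\"ottsche's value
$\lceil\delta/2\rceil+1$.

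Let $\Yline$ be the variety of forms of degree~$d$ that are singular along some
line.

\begin{theorem}
\label{th:sharp}
Let $d\ge2$, and assume that $n\le3$ or $d\ge200$. Put $\delta=n(d-2)+3$ and
$e=(n-1)(d-2)$. Then
\begin{equation}
\label{eq:sharp}
N_{n,\delta}(d)-N_n^{d,\delta}
=(-1)^\delta\deg(\Yline)\sum_{0\le 2j\le\delta}\binom ej\,2^{\delta+e-3j}.
\end{equation}
In particular, $N_n^{d,\delta}\ne N_{n,\delta}(d)$.
\end{theorem}

\begin{example}[\emph{Plane curves}]
For $n=2$, the sum in~\eqref{eq:sharp} equals $8\cdot9^{d-2}$. For $d=2,3,4$ we
have $\deg\Yline=4,24,84$, and there are no curves with $2d-1$ nodes. Hence
\[
N_{2,3}(2)=-32,\qquad N_{2,5}(3)=-1728,\qquad N_{2,7}(4)=-54432.
\]
These values agree with the polynomials of S.~Kleiman and R.~Piene~\cite{KP},
as reproduced in \cite[Section~5]{FM}.
\end{example}

\begin{example}[\emph{Quintic threefolds}]
\label{ex:quintic}
A general quintic in~$\PP^4$ containing a plane has $16$ nodes, but such
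quintics occur in codimension $21-6=15$. Here $D=14$. So isolated singularities
can cause trouble immediately beyond the range of Theorem~\ref{th:threshold}.
\end{example}

\section{Base schemes of families}
\label{sec:base}

By a \emph{family} we mean an irreducible closed cone $Y\ne\{0\}$ in~$H^0(L)$.

\begin{definition}[\emph{Base scheme; regular families}]
For a smooth point $F$ of a family~$Y$, the \emph{base scheme} $\Sigma_F$ is
the subscheme of $\Sing F$ cut out by the sections in the tangent space
$T_FY\subset H^0(L)$. The family is \emph{regular} if, for general $F\in Y$,
the scheme $\Sigma_F$ is finite and the map $H^0(L)\to H^0(L|_{\Sigma_F})$ is
surjective.
\end{definition}

As in the classical method of characteristic series, we have
\begin{equation}
\label{eq:basic}
\codim Y\ge\operatorname{rank}\bigl(H^0(L)\to H^0(L|_Z)\bigr)
\qquad\text{for every subscheme $Z\subset\Sigma_F$.}
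\end{equation}
The following form of Bertini's theorem shows that $\Sigma_F$ and $\Sing F$
have the same points when $F$ is general.

\begin{lemma}
\label{lem:bertini}
Let $F$ be a general point of an irreducible subvariety $Y\subset H^0(L)$. Then
every section in $T_FY$ vanishes at every point of $\Sing F$.
\end{lemma}

\begin{proof}
Stratify the set of pairs $(F,p)$ with $F\in Y$ and $p\in\Sing F$ by smooth
varieties. Over a dense open subset of~$Y$, every stratum maps submersively
to~$Y$. So if $F_s$ is a local parametrization of~$Y$ at a general point, any
singular point of~$F_0$ extends to a singular point $p(s)$ of~$F_s$. Now
differentiate the identity $F_s(p(s))=0$.
\end{proof}

\subsection{The incidence variety}

Let $\Ical\subset W_\delta\times H^0(L)$ be the zero scheme of the section
$(Z,F)\mapsto F|_Z$ of~$\Ecal$, and let $\Gamma_\delta\subset H^0(L)$ be its
image. Suppose that $\codim\Gamma_\delta\ge\delta$. Then the localized top
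Chern class of this section \cite[Section~14.1]{Fu} pushes forward to a cycle
$\sum\kappa(Y)[Y]$, where $Y$ runs over the components of~$\Gamma_\delta$ of
codimension~$\delta$. The integer $\kappa(Y)$ is the Euler number of the
section over a small transversal slice at a general point of~$Y$. The Euler
number of $\Ecal\boxtimes\Ocal(1)$ on $W_\delta\times\PP^\delta$ is
$T_\delta(X,L)$, so restricting to a general linear subsystem gives
\begin{equation}
\label{eq:sum}
T_\delta(X,L)=\sum_Y\kappa(Y)\deg Y.
\end{equation}

To study~$\Ical$, we compare it with the analogous scheme $\Ical'$ for
$L\otimes A$, where $A$ is a sufficiently positive very ample line bundle. The
scheme $\Ical'$ is a vector bundle over~$W_\delta$, so it is irreducible. By
Bertini's theorem it has a dense open subset $\Ical^\circ$ consisting of pairs
$(Z,G)$ in which $G$ is $\delta$-nodal and $Z$ is the union of the double
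points at its nodes. Given $(Z,F)\in\Ical$, choose $g\in H^0(A)$ with no zeros
on~$Z$, approximate $(Z,gF)$ by points of~$\Ical^\circ$, and divide by~$g$. We
obtain the following.

\begin{lemma}
\label{lem:approx}
Let $(Z,F)\in\Ical$. In a neighborhood of~$Z$, the section $F$ is a limit of
sections with $\delta$ nodes such that the unions of the double points at these
nodes converge to~$Z$. In particular, $Z$ is supported on $\Sing F$. \qed
\end{lemma}

\begin{lemma}
\label{lem:excess}
Let $Y\subset\Gamma_\delta$ be a family whose general member $F$ has isolated
singularities. If $\ell(\Sigma_F)\le\delta$, then $F$ is $\delta$-nodal.
\end{lemma}

\begin{proof}
Choose $g\in H^0(A)$ with no zeros on $\Sing F$ for general $F\in Y$. Let
$\widetilde Y\subset\Ical'$ be an irreducible variety of pairs $(Z,gF)$ that is
generically finite and dominant over~$Y$. Choose an irreducible subvariety
of~$\Ical'$ which contains $\widetilde Y$ as a divisor and meets~$\Ical^\circ$,
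and normalize it. Near a general point of a divisor lying over~$\widetilde Y$,
we get a holomorphic family $(Z_{s,t},G_{s,t})$. Here $s$ is a system of local
coordinates on~$Y$ at a general point~$F$, the sections $G_{s,0}/g$
parametrize~$Y$, and $(Z_{s,t},G_{s,t})\in\Ical^\circ$ for $t\ne0$.

Let $\Omega$ be a union of small disjoint balls around the singular points
of~$F$, with coordinates~$x$ and a trivialization of~$L$. Put
$f(x,s,t)=G_{s,t}/g$ on~$\Omega$. For small $(s,t)$ with $t\ne0$, the
hypersurface $f(\cdot,s,t)=0$ has exactly $\delta$ singular points in~$\Omega$,
all nodes. These move holomorphically, so $\partial_sf$ and $\partial_tf$
vanish at them.

Consider the direct image of $\Ocal/(f,\partial_xf,\partial_sf)$ on the
$(s,t)$-polydisc. It is a coherent sheaf. Its fibers have dimension~$\delta$
for $t\ne0$, and its fiber at the origin is~$\Ocal_{\Sigma_F}$. By
semicontinuity and our assumption, $\ell(\Sigma_F)=\delta$ and the sheaf is
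free near the origin. Its section $\partial_tf$ vanishes for $t\neq0$, hence
identically. So near any $p\in\Sing F$ we can write
\[
\partial_tf=af+\sum_ia_i\,\partial_{x_i}f+\sum_ja'_j\,\partial_{s_j}f
\]
with coefficients holomorphic in $(x,s,t)$.

The flow of $\partial_t-\sum a_i\partial_{x_i}-\sum a'_j\partial_{s_j}$
preserves the ideal~$(f)$. It therefore identifies the germ of the hypersurface
$f(x,s,0)=0$ in $(x,s)$-space at $(p,0)$ with a germ of the hypersurface
$f(x,s,t)=0$, for a small $t\ne0$. The first germ is singular by
Lemma~\ref{lem:bertini}. So the second one is singular too, and its Hessian has
rank at least~$n$. Hence the Hessian of $f(x,s,0)$ at $(p,0)$ has rank at
least~$n$.

By the proof of Lemma~\ref{lem:bertini}, the function $f(x,s,0)$ is singular
along a graph $x=p(s)$ through $(p,0)$. The tangent space of this graph lies in
the kernel of the Hessian and is complementary to the $x$-directions. Thus the
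Hessian in~$x$ alone is nondegenerate, and $p$ is a node of~$F$. The number of
nodes is $\ell(\Sigma_F)=\delta$.
\end{proof}

\subsection{A criterion for enumerativity}

\begin{theorem}
\label{th:criterion}
Let $Y$ be a component of~$\Gamma_\delta$ of codimension at most~$\delta$. If
$Y$ is regular, then $\codim Y=\delta$, its general member is $\delta$-nodal,
and $\kappa(Y)=1$. Consequently, if every family of codimension at
most~$\delta$ is regular, then $N^\delta(X,L)=T_\delta(X,L)$.
\end{theorem}

\begin{proof}
Let $F\in Y$ be general. Regularity and~\eqref{eq:basic} give
$\ell(\Sigma_F)\le\codim Y\le\delta$. By Lemma~\ref{lem:excess}, $F$ is
$\delta$-nodal, and both inequalities are equalities.

Let $(Z,F)\in\Ical$. A node splits into at most one singular point under a
small perturbation. So Lemma~\ref{lem:approx} shows that $Z$ is the union of
the double points at the nodes of~$F$. Near~$Z$, the variety $W_\delta$ is
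parametrized by the positions $p_1,\dots,p_\delta$ of these points, and $\Ical$
is given by the equations $dF(p_i)=0$ and $F(p_i)=0$. The first group of
equations can be solved for the~$p_i$, since the Hessians are nondegenerate.
The second group then has differentials $\dot F\mapsto\dot F(p_i)$, which are
independent by regularity. So near $(Z,F)$ the scheme $\Ical$ maps
isomorphically onto a smooth subvariety of codimension~$\delta$, and
$\kappa(Y)=1$. The last claim follows from~\eqref{eq:sum}, because every
$\delta$-nodal section lies in~$\Gamma_\delta$.
\end{proof}

Recall that $L$ is \emph{$\delta$-very ample} if $H^0(L)\to H^0(L|_Z)$ is onto
whenever $\ell(Z)\le\delta+1$. For surfaces, the next statement is due to Kool,
Shende and Thomas~\cite{KST}.

\begin{corollary}
If $L$ is $\delta$-very ample, then $N^\delta(X,L)=T_\delta(X,L)$.
\end{corollary}

\begin{proof}
If $\codim Y\le\delta$, then $\Sigma_F$ has no subscheme of length $\delta+1$,
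by~\eqref{eq:basic}. So it is finite of length at most~$\delta$, and $Y$ is
regular.
\end{proof}

From now on $X=\PP^n$ and $L=\Ocal(d)$ with $d\ge2$. We write $h_Z(k)$ for the
Hilbert function of a subscheme~$Z$, that is, the number of conditions it
imposes on forms of degree~$k$.

\section{Non-isolated singularities}
\label{sec:nonisolated}

The following result was proved for large~$d$ by K.~Slavov~\cite{Sl}, and for
all but a few small~$d$ by D.~Tseng~\cite{Ts}, in both cases through positive
characteristic. We need it in every degree. Our proof combines Tseng's way of
counting tuples of hypersurfaces with Lemma~\ref{lem:bertini}.

\begin{proposition}
\label{prop:nonisolated}
The family $\Yline$ has codimension $D+1$. Every other family whose general
member has non-isolated singularities has codimension at least $D+2$.
\end{proposition}

\begin{proof}
Being singular along a given line amounts to $nd+1$ conditions, and a general
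such form has no other singular points. Hence
$\codim\Yline=nd+1-2(n-1)=D+1$. The singular locus of a quadric is linear, so
we may assume $d\ge3$.

A form outside~$\Yline$ with non-isolated singularities is singular along an
irreducible variety that spans a linear space $\Lambda\cong\PP^r$ with
$r\ge2$. Put $s=n-r$. The spaces~$\Lambda$ depend on $s(r+1)$ parameters. Fix
$\Lambda=\{y_1=\dots=y_s=0\}$, and let $Y$ be an irreducible locally closed set
of forms, each singular along some irreducible variety spanning~$\Lambda$. It
suffices to prove that
\begin{equation}
\label{eq:goal}
\codim Y-s(r+1)>(r+s)(d-2)+3.
\end{equation}

We use the classical bound, obtained by taking successive general hyperplane
sections, for an irreducible variety $V$ of dimension $w\ge1$
spanning~$\PP^r$:
\begin{equation}
\label{eq:castelnuovo}
h_V(k)\ge\binom{k+w}{w}+(r-w)\binom{k+w-1}{w}\ge rk+1.
\end{equation}
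Put $\eta=r(d-1)+1$. Consider the tuples $(G_1,\dots,G_s)$ of forms of degree
$d-1$ on~$\Lambda$ whose common zeros on~$V$ contain an irreducible variety
spanning~$\Lambda$. We claim that they have codimension at least
$(s-w+1)\eta$. This is vacuous for $s=0$, and we argue by induction on~$s$. The
vanishing of $G_1$ on~$V$ imposes at least $\eta$ conditions, and in that case
the claim for $(s-1,w)$ applies to the other forms. If $G_1$ does not vanish
on~$V$, the claim for $(s-1,w-1)$ applies to each of the finitely many
components of $V\cap\{G_1=0\}$ that span~$\Lambda$.

Now write $F=F'+\sum y_iG_i$ modulo $(y_1,\dots,y_s)^2$, where $F'$ and the
$G_i$ are forms on~$\Lambda$. Then $\Lambda\cap\Sing F$ is cut out on
$\Sing F'$ by the~$G_i$. Let $Y'$ be the closure of the image of~$Y$ under
$F\mapsto F'$, and let $F'\in Y'$ be general; we allow $F'=0$. By
Lemma~\ref{lem:bertini}, $\codim Y'\ge h_V(d)$ for every reduced component $V$
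of $\Sing F'$. Applying the claim to the fiber of~$Y$ over~$F'$, we find a
component~$V$ spanning~$\Lambda$, of some dimension $w\ge1$, such that
\[
\codim Y\ge h_V(d)+\max(0,s-w+1)\,\eta.
\]

Substitute this bound and~\eqref{eq:castelnuovo} into~\eqref{eq:goal}, and view
the difference of the two sides as a function of~$s$. It decreases for
$s\le w-1$, and afterwards has slope $\eta-(r+1)-(d-2)=(r-1)(d-2)>0$. So its
minimum is
\[
\Theta(r,w,d)=\binom{d+w}{w}+(r-w)\binom{d+w-1}{w}
-(w-1)(r+1)-(r+w-1)(d-2)-3.
\]
This is strictly increasing in~$r$, since $\binom{d+w-1}{w}\ge d+w-1$. For
$w=1$ we have $\Theta(1,1,d)=0$. For $w\ge2$ we have
$\Theta(w,w,3)=\binom{w+1}{3}>0$ and
\[
\Theta(w,w,d+1)-\Theta(w,w,d)=\binom{d+w}{w-1}-(2w-1)
\ge\binom{w+3}{4}-(2w-1)>0.
\]
Hence $\Theta(r,w,d)>0$ whenever $r\ge\max(2,w)$, which proves~\eqref{eq:goal}.
\end{proof}

\section{Hilbert functions of finite schemes}
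\label{sec:hilbert}

Let $P=\CC[x_1,\dots,x_n]=\bigoplus P_i$. We identify the forms of degree~$k$
on~$\PP^n$ with $P_{\le k}$ by setting $x_0=1$. For a finite scheme
$Z\subset\CC^n$ with ideal~$I$, let $\bar I$ be the ideal of the top-degree
parts of elements of~$I$, and put
\[
\sigma_Z(i)=\dim(P/\bar I)_i=h_Z(i)-h_Z(i-1).
\]
Thus $\sum_i\sigma_Z(i)=\ell(Z)$. We call $Z$ \emph{dependent} if
$h_Z(d)<\ell(Z)$, or equivalently $\sigma_Z(d+1)>0$.

\subsection{Dependent subschemes of a singular scheme}

We need a special case of the theorems of Macaulay and Gotzmann
\cite[Sections 4.2--4.3]{BH}: \emph{if $\sigma_Z(i)\le i$, then
$\sigma_Z(i+1)\le\sigma_Z(i)$; if moreover $\sigma_Z(i+1)=\sigma_Z(i)>0$, then
the forms in $\bar I_{i+1}$ have a common zero in~$\PP^{n-1}$.} In particular,
\begin{equation}
\label{eq:macaulay}
\sigma_Z(i)\ge\min\bigl(i+1,\sigma_Z(j)\bigr)\qquad\text{for $0\le i\le j$.}
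\end{equation}

The bound in the next lemma is essentially that of A.~du~Plessis and
C.~T.~C.~Wall~\cite{dPW} and of E.~Shustin and I.~Tyomkin~\cite{ST}. The method
of proof is standard; cf.~\cite{Kl}.

\begin{lemma}
\label{lem:four}
Let $F$ be a form of degree $d\ge3$ whose singular scheme is finite and lies
in~$\CC^n$. If $Z\subset\Sing F$ is dependent, then
$\sigma_Z(i)\ge\min(i+1,4,d+2-i)$ for $0\le i\le d+1$. Hence $h_Z(d)\ge4d-5$.
\end{lemma}

\begin{proof}
The restrictions to $x_0=0$ of the $n+1$ partial derivatives of~$F$ lie in
$\bar I_{d-1}$ and have no common zero. So
$\sigma_Z(i)\ge\min(i+1,\sigma_Z(i+1)+1)$ for $i=d,\,d-1,\,d-2$. Start from
$\sigma_Z(d+1)\ge1$, and use~\eqref{eq:macaulay} for smaller~$i$. Summing over
$i\le d$ gives at least $4(d+1)-6-3$.
\end{proof}

\subsection{Relations and width}

Put $m=\lceil d/2\rceil$.

\begin{definition}[\emph{Relations}]
A \emph{relation of level~$b$} on~$Z$ is a nonzero linear functional $\xi$
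on~$P$ that vanishes on~$I$ and on~$P_{\le b}$. For $G\in P$, let $G\xi$ denote
the functional $H\mapsto\xi(GH)$. The \emph{support} of~$\xi$ is the subscheme
of~$Z$ with ideal $\{G:G\xi=0\}$.
\end{definition}

\begin{definition}[\emph{Width}]
For $l\in P_1$ and $0\le k\le m$, let $V_k(l)$ be the image of $l^{m-k}P_k$ in
$(P/\bar I)_m$. The \emph{width} $\rho(Z)$ is the least~$k$ such that
$V_k(l)=(P/\bar I)_m$ for general~$l$.
\end{definition}

Clearly the width cannot increase on passing to a subscheme.

\begin{lemma}
\label{lem:width}
Suppose that $\rho(Z)\ge k\ge1$. Then $\sigma_Z(m)\ge k+1$. Moreover, $Z$
carries a relation of level $m-1$ whose support $Z_1$ satisfies
\[
\rho(Z_1)\le k,\qquad \sigma_{Z_1}(i)\ge k+1\quad\text{for $k\le i\le m-k$.}
\]
\end{lemma}

\begin{proof}
The derivative of $l^{m-j}G$ with respect to~$l$, for $G\in P_j$, lies in
$l^{m-j-1}P_{j+1}$. So if $V_j(l)=V_{j+1}(l)$ for general~$l$, then $V_j(l)$
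does not depend on a general~$l$. It then contains the $m$th powers of all
general linear forms, and is the whole space. Thus the chain
$V_0(l)\subset V_1(l)\subset\cdots$ increases strictly until it reaches
$(P/\bar I)_m$. Since $V_0(l)\ne0$, the first claim follows.

Replace $Z$ by a minimal subscheme of width at least~$k$. A subscheme of
colength one in it has width at most $k-1$, and its value of $\sigma(m)$ is
smaller by at most one. So $V_{k-1}(l)$ is a hyperplane in $(P/\bar I)_m$, and
$\rho(Z)=k$.

Take a functional on $(P/\bar I)_m$ with kernel $V_{k-1}(l)$. View it as a
functional on the image of $P_{\le m}$ in $P/I$, and extend it to~$P/I$. This
gives a relation $\xi$ of level $m-1$. Its support $Z_1$ has width at most~$k$,
and $\xi$ vanishes on the degree~$m$ part of the ideal of top-degree parts
for~$Z_1$. Since $k$th powers span~$P_k$, there is $u\in P_1$ with
$\xi(l^{m-k}u^k)\ne0$. For $k\le i\le m-k$, the matrix
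\[
\Bigl(\xi\bigl(l^{i-\alpha}u^\alpha\cdot l^{m-i-\beta}u^\beta\bigr)
\Bigr)_{0\le\alpha,\beta\le k}
\]
has zero entries for $\alpha+\beta<k$ and nonzero entries for
$\alpha+\beta=k$. It is therefore invertible, and $\sigma_{Z_1}(i)\ge k+1$.
\end{proof}

\subsection{Thickenings}

Let $I^{(2)}$ be the ideal of those $G\in I$ whose partial derivatives all lie
in~$I$. It contains~$I^2$. A \emph{thickening} of~$Z$ is a scheme $Z'$ whose
ideal satisfies $I^2\subset I'\subset I^{(2)}$.

\begin{definition}[\emph{Type of a finite scheme}]
Let $b,r,K$ be integers with $0\le r<m$, $\,4r+2\le b\le d$, and
$1\le K\le\min(n,b-2r-2)$. We say that $Z$ has \emph{type $(b,r,K)$} if
\[
\sigma_Z(d+2)=0,\qquad\rho(Z)\le r,\qquad\sigma_Z(b-2r-2)\ge K.
\]
We also set
\[
\gamma(b,r,K)=\Bigl(Kn-\binom K2\Bigr)\Bigl(b-2r-\frac{K+3}2\Bigr).
\]
\end{definition}

\begin{lemma}
\label{lem:thick}
If $Z$ has type $(b,r,K)$, then every thickening $Z'$ of~$Z$ satisfies
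\[
h_{Z'}(b)+h_{Z'}(d)-\ell(Z')\ge\gamma(b,r,K)-\ell(Z).
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_Z$, $\sigma'=\sigma_{Z'}$, and let $J$ be the ideal of
top-degree parts of~$I'$. Then $J\supset\bar I^{\,2}$, and the partial
derivatives of any form in~$J$ lie in~$\bar I$. The quantity to be estimated is
\[
\sum_{i\le b}\sigma'(i)-\sum_{i>d}\sigma'(i).
\]

\textbf{Step~1} (\emph{degrees above~$d$}). Let $l\in P_1$ be general. We claim
that
\begin{equation}
\label{eq:square}
P_i=J_i+l^{i-2r-1}P_{2r+1}\qquad\text{for $i\ge2m$.}
\end{equation}
(This is a variant of the regularity bound for the square of an
ideal~\cite{Ch}.) Set $l=1$, so that $P_i$ becomes the space of polynomials of
degree at most~$i$ in $n-1$ variables. Since $\rho(Z)\le r$, every monomial of
degree between $r+1$ and~$m$ is the top-degree part of an element
of~$\bar I_m$. Multiply two such elements and a monomial of degree at most
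$i-2m$. We see that every monomial of degree between $2r+2$ and~$i$ is the
top-degree part of an element of~$J_i$, which proves~\eqref{eq:square}.

Let $i>d$, so that $i\ge2m$, and let $2r+1\le a\le i$. By~\eqref{eq:square},
multiplication by $l^{i-a}$ maps $P_a$ onto $(P/J)_i$. The kernel
contains~$J_a$. If $i-a=d+2$, it also contains~$\bar I_a$, because
$l^{d+2}\in\bar I$. Therefore
\[
\sigma'(i)\le\sigma'(a),\qquad\sigma'(d+2+a)\le\sigma(a).
\]
Use the first inequality for the $2r+2$ values $i=d+1,\dots,d+2r+2$, and the
second for all larger~$i$. Since $b-2r-1\ge2r+1$, we get
\[
\sum_{i>d}\sigma'(i)\le\sum_{a=b-2r-1}^{b}\sigma'(a)+\ell(Z).
\]
It remains to prove that $h_{Z'}(b-2r-2)\ge\gamma(b,r,K)$.

\textbf{Step~2} (\emph{low degrees}). Let $0\le i<b-2r-2$ and
$s=\min(i+1,K)$. By~\eqref{eq:macaulay}, $\sigma(i)\ge s$. Powers of linear
forms span~$P_i$, so in general coordinates $x_1^i,\dots,x_s^i$ are independent
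modulo~$\bar I$. Consider the monomials $x_j^ix_k$ with $j\le s$ and
$j\le k\le n$. Given a nontrivial linear combination of them, take the
largest~$k$ that occurs and differentiate with respect to~$x_k$. The result is
a nontrivial combination of $x_1^i,\dots,x_s^i$, so it is not in~$\bar I$.
Hence these monomials are independent modulo~$J$, and
\[
\sigma'(i+1)\ge sn-\binom s2\ge\frac sK\Bigl(Kn-\binom K2\Bigr).
\]
The sum of the numbers $s$ over $0\le i<b-2r-2$ is $K(b-2r-2)-\binom K2$, and
the required inequality follows.
\end{proof}

\section{Isolated singularities}
\label{sec:isolated}

\begin{proposition}
\label{prop:isolated}
Let $Y$ be a family that is not regular, and whose general member has isolated
singularities. Then $d\ge3$ and $\codim Y\ge4d-5$. If $n\ge4$ and $d\ge200$,
then $\codim Y\ge D+2$.
\end{proposition}

Fix such a family. Choose the coordinates so that $\Sing F\subset\CC^n$ for
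general $F\in Y$. The following dimension count is in the spirit of Terracini's
lemma.

\begin{lemma}
\label{lem:count}
Suppose that for a Zariski dense set of smooth points $F\in Y$, the scheme
$\Sigma_F$ carries a relation of level~$b$ whose support has type $(b,r,K)$ and
length at most $D+2$. Then
\[
\codim Y\ge\gamma(b,r,K)-(D+2).
\]
\end{lemma}

\begin{proof}
The relations whose support has a given length are parametrized by a locally
closed subset of the dual tautological bundle over a Hilbert scheme of~$\CC^n$.
The pairs $(F,\xi)$ as in the statement form a constructible set. Choose in it
an irreducible variety $\widetilde Y$ dominating~$Y$, and let $\Rcal$ be its
image under $(F,\xi)\mapsto\xi$. After shrinking, we may assume that both
varieties are smooth and that $\widetilde Y\to\Rcal$ is a submersion. We may
also assume that a tangent vector to~$\Rcal$ is determined by the corresponding
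derivative $\dot\xi$, which is a functional on~$P$.

Fix $\xi\in\Rcal$, with support~$Z$ and ideal~$I$, and set
\[
I'=\{G\in I^{(2)}:\ G\dot\xi=0\text{ for all }\dot\xi\in T_\xi\Rcal\}.
\]
Let $G,H\in I$. Along an arc $\xi_\epsilon$ in~$\Rcal$, we can deform $G$ to an
element $G_\epsilon$ of the ideal of the support of~$\xi_\epsilon$.
Differentiating $\xi_\epsilon(G_\epsilon H)=0$ gives $\dot\xi(GH)=0$. So
$I'\supset I^2$, and $I'$ defines a thickening $Z'$ of~$Z$. Every $\dot\xi$
vanishes on~$I'$ and on~$P_{\le b}$. Hence
\begin{equation}
\label{eq:dimR}
\dim\Rcal\le\ell(Z')-h_{Z'}(b).
\end{equation}

Next let $(F,\xi)\in\widetilde Y$. We have $F\in I^{(2)}$ because
$Z\subset\Sing F$. Lift any $\dot\xi\in T_\xi\Rcal$ to a tangent vector
$(\dot F,\dot\xi)$ of~$\widetilde Y$. Differentiating the identity $F\xi=0$
gives $\dot F\xi+F\dot\xi=0$. But $\dot F\in T_FY$ vanishes on
$\Sigma_F\supset Z$, so $\dot F\xi=0$. It follows that $F\in I'$. Thus the
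fiber of $\widetilde Y$ over~$\xi$ has dimension at most
$\dim P_{\le d}-h_{Z'}(d)$. Together with~\eqref{eq:dimR}, this yields
\[
\codim Y\ge h_{Z'}(b)+h_{Z'}(d)-\ell(Z'),
\]
and Lemma~\ref{lem:thick} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isolated}]
A quadric with isolated singularities is smooth or has a single node, so
$d\ge3$. The bound $4d-5$ follows from Lemma~\ref{lem:four}
and~\eqref{eq:basic}.

Now let $n\ge4$ and $d\ge200$, and suppose that $\codim Y\le D+1$. For general
$F\in Y$, choose a minimal dependent subscheme $Z\subset\Sigma_F$. By
minimality, $Z$ is the support of a relation of level~$d$, and
$h_Z(d)=\ell(Z)-1$. Hence $\sigma_Z(d+2)=0$, and $\ell(Z)\le D+2$
by~\eqref{eq:basic}. Both properties pass to subschemes of~$Z$. There are two
cases.

\emph{Case~1: $\rho(Z)\le18$.} By Lemma~\ref{lem:four}, $Z$ has type
$(d,18,4)$. Since $n\ge4$ and $d\ge200$,
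\[
\gamma(d,18,4)=(4n-6)\bigl(d-\tfrac{79}2\bigr)
\ge\tfrac52\,n\bigl(d-\tfrac{79}2\bigr)\ge2nd.
\]

\emph{Case~2: $\rho(Z)\ge19$.} Lemma~\ref{lem:width} gives $\sigma_Z(m)\ge20$.
So by~\eqref{eq:macaulay},
\[
n(d-2)+4\ge\ell(Z)\ge20(m+1)-190\ge10d-170>9(d-2)+4,
\]
and $n\ge10$. Apply Lemma~\ref{lem:width} again, with $k=7$. It provides a
relation of level $m-1$ on~$Z$ whose support has type $(m-1,7,8)$. Since
$n\ge10$ and $d\ge200$,
\[
\gamma(m-1,7,8)=(8n-28)\bigl(m-\tfrac{41}2\bigr)
\ge\tfrac{13}5\,n\,(d-41)\ge2nd.
\]

One of the two cases occurs for a Zariski dense set of~$F$. By
Lemma~\ref{lem:count},
\[
2nd\le\codim Y+D+2\le2D+3=2nd-4n+7,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
By Propositions~\ref{prop:nonisolated} and~\ref{prop:isolated}, every family of
codimension at most $\min(D,4d-6)$ is regular. This minimum equals $D$ for
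$n\le4$, and $4d-6$ otherwise. If $n\ge4$ and $d\ge200$, the same propositions
show that every family of codimension at most~$D$ is regular. Now apply
Theorem~\ref{th:criterion}.
\end{proof}

\section{The first correction term}
\label{sec:correction}

Under the assumptions of Theorem~\ref{th:sharp}, we have $\delta=D+1$, and
$\Yline$ is the only family of codimension at most~$\delta$ that is not
regular. This follows from Propositions~\ref{prop:nonisolated}
and~\ref{prop:isolated}, since $4d-5>D+1$ for $n\le3$ and $d\ge3$. By
Theorem~\ref{th:criterion} and~\eqref{eq:sum},
\begin{equation}
\label{eq:kappa}
N_{n,\delta}(d)=N_n^{d,\delta}+\kappa\deg\Yline,
\end{equation}
where $\kappa$ is the Euler number of the section $(Z,F)\mapsto F|_Z$ over a
small transversal slice at a general point of~$\Yline$. We compute $\kappa$ by
degenerating this slice to a family of quadric bundles over a line.

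\subsection{A family of quadric bundles}

In this subsection $d\ge2$ and $\delta\ge1$ are arbitrary. Put $e=(n-1)(d-2)$,
so that $D=d+e$. Use homogeneous coordinates $x_0,x_1,y_1,\dots,y_{n-1}$. Let
$\Lambda$ be the line $y=0$, and let $U=\{(x_0,x_1)\ne(0,0)\}$, a vector bundle
over~$\Lambda$. Let $S_k$ denote the space of forms of degree~$k$
in~$x_0,x_1$.

Fix a general symmetric $(n-1)\times(n-1)$ matrix $q$ with entries
in~$S_{d-2}$. Its determinant has $e$ simple roots $p_1,\dots,p_e\in\Lambda$.
Choose a complement $E_1$ to $q\,S_1^{\,n-1}$ in $S_{d-1}^{\,n-1}$, and put
$E=E_1\oplus S_d$. Then $\dim E_1=e$ and $\dim E=D+1$. For $v=(u,w)\in E$,
define
\[
F_v=y^{\mathsf T}q\,y+2u^{\mathsf T}y+w,
\qquad
\Phi_v=\det\begin{pmatrix}q&u\\u^{\mathsf T}&w\end{pmatrix}\in S_D.
\]
Let $\beta_i(u)$ be the pairing of $u(p_i)$ with a vector spanning the kernel
of~$q(p_i)$. We normalize this vector so that $\Phi_v(p_i)=\beta_i^2$.

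\begin{lemma}
\label{lem:model}
The map $v\mapsto(\beta,\Phi_v)$ identifies $E$ with the subvariety of
$\CC^e\times S_D$ given by the equations $\Phi(p_i)=\beta_i^2$. The singular
locus of $F_0$ in~$U$ is~$\Lambda$. For $v\ne0$, the singular points of $F_v$
in~$U$ lie over the multiple roots of~$\Phi_v$. A root of multiplicity $k\ge2$
gives a singularity of type $\mathsf D_k$ if it is one of the~$p_i$, and of
type $\mathsf A_{k-1}$ otherwise. Here $\mathsf D_2$ means two nodes, and
$\mathsf D_3=\mathsf A_3$.
\end{lemma}

\begin{proof}
The cokernel of $q:\Ocal_\Lambda(1)^{n-1}\to\Ocal_\Lambda(d-1)^{n-1}$ is
$\bigoplus\CC_{p_i}$, and $H^1(\Ocal_\Lambda(1))=0$. So the $\beta_i$ are
coordinates on~$E_1$. Since $\Phi_v$ is $w\det q$ plus a function of~$u$, the
first claim follows.

Let $z$ be a local coordinate on~$\Lambda$. Diagonalize $q$ locally and
complete the squares. Away from the~$p_i$, this brings $F_v$ to the form
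$\sum y_j^2+\varphi(z)$, where $\varphi$ is $\Phi_v$ up to a unit. Near
$p_i=\{z=0\}$ it gives
\[
zy_1^2+2cy_1+\varphi(z)+\sum_{j\ge2}y_j^2,
\]
where $c$ is a constant and $\Phi_v$ is $z\varphi-c^2$ up to a unit. There are
singular points over $z=0$ only if $c=\varphi(0)=0$, and the remaining claims
can be read off these normal forms.
\end{proof}

For $v\ne0$, let $\mu(v)$ be the total Milnor number of $F_v$ in~$U$. The map
$v\mapsto\Phi_v$ is finite. So Lemma~\ref{lem:model} shows that $\mu(v)\le D$,
and that the set where $\mu(v)\ge k$ has codimension at least~$k$ in~$E$.

Let $W_U\subset W_\delta$ be the open set of subschemes contained in~$U$. Let
$\Ical_U\subset W_U\times E$ be the zero scheme of the section
$(Z,v)\mapsto F_v|_Z$ of~$\Ecal$. By Lemma~\ref{lem:approx},
\begin{equation}
\label{eq:mu}
(Z,v)\in\Ical_U,\ v\ne0\quad\Longrightarrow\quad\mu(v)\ge\delta.
\end{equation}
Equality forces all the singular points in~$U$ to be nodes. Indeed, a simple
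singularity with Milnor number $\mu>1$ has a connected Dynkin diagram, so it
deforms to fewer than $\mu$ nodes on a single fiber.

Let $\CC^*$ act with weight~$1$ on $y$ and~$u$, and with weight~$2$ on~$w$ and
on the fibers of~$\Ocal(d)$ over~$\Lambda$. Our section is then equivariant.
The set of pairs $(p,v)\in U\times E$ with $p\in\Sing F_v$ is closed and
invariant, and contains no pair $(p,0)$ with $p\notin\Lambda$. As the weights
are positive, it is proper over~$E$. Hence so is~$\Ical_U$. The equivariant
localized top Chern class therefore pushes forward to a class
\[
\varepsilon_\delta(d)\,t^\delta\in A^*_{\CC^*}(E)=\mathbb Z[t].
\]

\begin{lemma}
\label{lem:epsilon}
For all $d\ge2$ and $\delta\ge1$,
\begin{equation}
\label{eq:epsilon}
\varepsilon_\delta(d)=\sum_{0\le2j\le\delta}
\binom ej\,2^j\,4^{\delta-2j}\binom{D-\delta}{\delta-2j},
\end{equation}
where a binomial coefficient is a polynomial in its upper argument.
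\end{lemma}

\begin{proof}
We first show that $\varepsilon_\delta(d)$ is a polynomial in~$d$. The fixed
locus $W^0\subset W_U$ consists of the fixed points of $W_\delta$ supported
on~$\Lambda$, so it is projective. The localization theorem~\cite{EG} says that
push-forward from the fixed locus is an isomorphism on rational equivariant
Chow groups after inverting~$t$. So $[W_U]$ is the image of a class $\alpha$
on~$W^0$, which does not depend on~$d$. Localized Chern classes commute with
proper push-forward, whence
\[
\varepsilon_\delta(d)\,t^\delta=\int_{W^0}c_{(n+1)\delta}(\Ecal)\cap\alpha.
\]
On~$U$, the bundle $\Ocal(d)$ is pulled back from~$\Lambda$, where
$[\Ocal(d)]=(1-d)[\Ocal]+d\,[\Ocal(1)]$. So the equivariant $K$-class
of~$\Ecal$ is an affine-linear function of~$d$, and its Chern classes are
polynomials in~$d$.

It is now enough to prove~\eqref{eq:epsilon} for $d\ge2\delta$. Then the origin
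of~$E$ has codimension greater than~$\delta$. By~\eqref{eq:mu} and the remarks
around it, the image of $\Ical_U$ has codimension at least~$\delta$. Its
components of codimension~$\delta$ are those of the closure of the set of~$v$
for which $F_v$ is $\delta$-nodal in~$U$.

For such~$v$, each fiber of $U\to\Lambda$ contains at most two nodes. So the
nodes impose independent conditions on the space of all forms
$2u^{\mathsf T}y+w$. This space is spanned by~$E$ together with the forms
$x_i\,\partial F_v/\partial y_j$, which vanish at the nodes. Hence the nodes
impose independent conditions on~$E$. As in the proof of
Theorem~\ref{th:criterion}, every component appears with multiplicity one.

By Lemma~\ref{lem:model}, $F_v$ is $\delta$-nodal in~$U$ exactly when $\Phi_v$
has double roots at some $j$ of the points~$p_i$ and at $k=\delta-2j$ other
points, its remaining roots being simple. Fix one of the $\binom ej$ choices of
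the~$p_i$. The equations $\beta_i=\Phi'(p_i)=0$ at these points define a
complete intersection in~$E$, of class $(2t^2)^j$. Dividing $\Phi$ by the $j$
square factors maps it onto $S_{D-2j}$. This map is finite and flat, and it is
\'etale over the forms that vanish at none of the~$p_i$.

The closure of the set of forms in $S_{D-2j}$ with $k$ double roots has
codimension~$k$. The parametrization $(G,H)\mapsto G^2H$ shows that its degree
is $2^k\binom{D-2j-k}{k}=2^k\binom{D-\delta}{k}$. Its equivariant class is this
degree times $(2t)^k$. Multiplying the factors and summing over~$j$
gives~\eqref{eq:epsilon}.
\end{proof}

\subsection{The contribution of a singular line}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $\delta=D+1$. Since $\mu(v)\le D$, it follows from~\eqref{eq:mu} that
$\Ical_U$ lies over $v=0$ and consists of subschemes supported on~$\Lambda$.
Let $\kappa_0$ be the Euler number of the section along this compact set. The
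class of the origin in~$E$ is $t^e(2t)^{d+1}$, and $\binom{-1}{k}=(-1)^k$. So
Lemma~\ref{lem:epsilon} gives
\[
\kappa_0=2^{-d-1}\varepsilon_\delta(d)
=(-1)^\delta\sum_{0\le2j\le\delta}\binom ej\,2^{\delta+e-3j}.
\]
In view of~\eqref{eq:kappa}, it remains to show that $\kappa=\kappa_0$.

A general member of~$\Yline$ can be written as $F=y^{\mathsf T}q\,y+R(x,y)$,
where $q$ is general and $R$ has order at least three in~$y$. The tangent space
to $\Yline$ at~$F$ is spanned by the forms in $(y_1,\dots,y_{n-1})^2$ and the
forms $x_i\,\partial F/\partial y_j$. Hence $\{F_v+R:v\in E\}$ is a transversal
slice.

Let $B\subset E$ be a closed ball around~$0$, and let $\Omega\subset U$ be a
compact neighborhood of~$\Lambda$. On the compact set of pairs $(Z,v)$ with $Z$
supported in~$\Omega$ and $v\in B$, consider the sections
\[
(Z,v)\longmapsto\bigl(F_v+\epsilon^{-2}R(x,\epsilon y)\bigr)\big|_Z,
\]
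which depend holomorphically on $\epsilon\in\CC$. For $\epsilon=0$ all zeros
lie in the interior, and the total Euler number is~$\kappa_0$. The same then
holds for small~$\epsilon$.

For $\epsilon\ne0$, rescale $y$ by~$\epsilon$ and multiply the form
by~$\epsilon^2$. It becomes $F_{v'}+R$ with $v'=(\epsilon u,\epsilon^2w)$. If
$\epsilon$ is small, these forms fill a small neighborhood of~$F$ in the slice.
Since $F$ is general in~$\Yline$, no point of this neighborhood other than~$F$
lies in~$\Gamma_\delta$. The zeros over~$F$ are all supported on~$\Lambda$. So
the total Euler number equals~$\kappa$.
\end{proof}

\section{Conjectures and open problems}
\label{sec:problems}

\subsection{Small degrees}
The constant $200$ comes from the crude estimates in Lemma~\ref{lem:thick} and
has not been optimized. Our method uses relations of level about $d/2$, and we
do not see how to make it work for very small degrees.

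\begin{problem}
Prove or disprove: $N_n^{d,\delta}=N_{n,\delta}(d)$ for all
$\delta\le n(d-2)+2$ also when $n\ge5$ and $3\le d<200$.
\end{problem}

Theorem~\ref{th:criterion} and Proposition~\ref{prop:nonisolated} hold in every
degree. So it would suffice to show that a family as in
Proposition~\ref{prop:isolated} always has codimension at least $D+1$. By
Example~\ref{ex:quintic}, equality can occur.

\subsection{Further correction terms}
Theorem~\ref{th:sharp} shows that the range of~$\delta$ is optimal for each
degree that it covers. One may instead fix $\delta$ and ask for the least
degree from which $N_{n,\delta}$ is correct. For $\delta\equiv3\pmod n$ and
$\delta$ large, our results show that it is exactly
$\lceil(\delta-2)/n\rceil+2$. The other residues lead to the following
question.

\begin{problem}
For $n\ge3$, compute $N_{n,\delta}(d)-N_n^{d,\delta}$ when
$D+2\le\delta\le D+n$, and decide whether it can vanish.
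\end{problem}

\end{document}
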